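\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\def\a{\mathfrak{a}}
\def\bb{\mathfrak{b}}
\def\cc{\mathfrak{c}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\ann{\operatorname{ann}}
\def\Ass{\operatorname{Ass}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\tr{\operatorname{tr}}
\def\lp{\mathrm{(LP)}}
\def\lpt{\mathrm{(LP_2)}}
\def\ol{\overline}
\def\wt{\widetilde}
\def\Z{\mathbb{Z}}

\begin{document}
\title[The Lindo--Pande condition]{The Lindo--Pande condition for noetherian rings and for arbitrary integral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

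\begin{abstract}
Lindo and Pande asked in which commutative rings every ideal is isomorphic to a trace ideal. Kobayashi and Takahashi determined the noetherian local rings with this property. We answer the question for all noetherian rings: the property holds if and only if it holds locally and the Picard group vanishes, and it suffices to test ideals with two generators. We then answer the question for all integral domains, without any finiteness assumption.
\end{abstract}
\maketitle

\section{Introduction}

The trace of a module over a commutative ring $R$ is the sum of its homomorphic images in $R$, and an ideal that arises in this way is called a trace ideal. Following work of Lindo \cite{L}, Lindo and Pande \cite{LP} asked in which rings every ideal is isomorphic to a trace ideal.

The closest earlier work is that of Kobayashi and Takahashi \cite{KT}. They settle the question for noetherian local rings. Among non-local noetherian rings they treat Dedekind domains, rings whose non-zerodivisors are units, and rings whose maximal ideals all have height at least two. They also show that the Picard group must vanish. Independently, Goto, Isobe and Kumashiro \cite{GIK} impose the condition on the ideals containing a non-zerodivisor, call the resulting rings strongly anti-stable, and study them mainly in dimension one. (They announce a sequel on higher dimensions, which we have not seen.)

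Our first theorem covers every noetherian ring. Its condition (2) strengthens the theorem of \cite{KT} in the local case as well.

\begin{thm}\label{A}
For a commutative noetherian ring $R$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item Every ideal of $R$ is isomorphic to a trace ideal.
\item Every ideal generated by at most two elements is isomorphic to a trace ideal.
\item $\Pic R=0$, and for each maximal ideal $\m$ the ring $R_\m$ is artinian Gorenstein, or a $1$-dimensional hypersurface of multiplicity at most $2$, or factorial.
\end{enumerate}
\end{thm}

The number two is optimal, since over a domain every principal ideal is isomorphic to a trace ideal.

Next we drop the noetherian hypothesis. Theorem \ref{A} then fails even for domains: two generators no longer suffice, the property need not pass to localizations, and it does not follow from its local version together with $\Pic R=0$ (Example \ref{ex2}). A complete answer for domains is nevertheless possible. Recall that a nonzero fractional ideal $I$ is \emph{divisorial} if $I=R:(R:I)$.

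\begin{thm}\label{B}
Let $R$ be a local domain, not necessarily noetherian. Every ideal of $R$ is isomorphic to a trace ideal if and only if one of the following holds.
\begin{enumerate}[\rm(a)]
\item Every divisorial ideal of $R$ is principal.
\item $R$ is a valuation ring with complete value group, and $\p R_\p$ is a principal ideal of $R_\p$ for each nonmaximal prime ideal $\p$.
\item Every nonzero ideal $I$ of $R$ is divisorial, and is principal as an ideal of $I:I$.
\end{enumerate}
\end{thm}

Completeness is recalled in Definition \ref{complete}. The rings in (a) are known as pseudo-principal domains, and include the factorial ones. The rings in (c) are the local stable divisorial domains, also called totally divisorial; their structure is studied by Bazzoni and Salce \cite{BS} and Olberding \cite{O1,O2}.

To state the global result, call a ring $S$ between a domain $R$ and its quotient field a \emph{bounded overring} if $R:S\ne0$. Call a maximal ideal $\m$ \emph{exceptional} if $R_\m$ does not contain the complete integral closure of $R$.

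\begin{thm}\label{C}
Let $R$ be any integral domain. Every ideal of $R$ is isomorphic to a trace ideal if and only if the following three conditions hold.
\begin{enumerate}[\rm(i)]
\item Every divisorial ideal $I$ with $I:I=R$ is principal.
\item For each bounded overring $S$, one has $S_\m=R_\m$ for all but finitely many maximal ideals $\m$.
\item For each exceptional maximal ideal $\m$, the ring $R_\m$ is of type {\rm(b)} or {\rm(c)}, and $rR_\m\cap R$ is a principal ideal of $R$ for all $r\in R$.
\end{enumerate}
\end{thm}

Condition (i) says that the $v$-class group of $R$ (see \cite{AFZ}) is trivial. In the language of \cite{GIK}, Theorem \ref{C} characterizes the strongly anti-stable domains. We do not treat rings that are neither noetherian nor domains.

Section 2 fixes notation and gives two lemmas valid for all rings. Theorem \ref{A} is proved in Section 3, and Theorems \ref{B} and \ref{C} in Section 4.

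\section{Trace ideals and integral elements}

\begin{conv}
Rings are commutative, and are noetherian only when this is stated. We write $Q$ for the total quotient ring of a ring $R$, and $\ol R$ for the integral closure of $R$ in $Q$. All colons are formed in $Q$, and $\ell(-)$ denotes length over $R$. A \emph{fractional ideal} is a submodule $I$ of $Q$ which contains a non-zerodivisor and satisfies $rI\subseteq R$ for some non-zerodivisor $r\in R$. A \emph{hypersurface} is a noetherian local ring whose embedding dimension exceeds its depth by at most one.
\end{conv}

\begin{dfn}
As in \cite{KT}, we say that $R$ satisfies $\lp$ if every ideal of $R$ is isomorphic to a trace ideal. We say that $R$ satisfies $\lpt$ if this holds for the ideals generated by at most two elements.
\end{dfn}

\begin{rem}\label{basic}
We use the following standard facts; see \cite[Proposition 2.8]{L} and \cite[Section 2]{GIK}. An ideal $I$ is isomorphic to a trace ideal if and only if it is isomorphic to its own trace $\tr I$. Traces of finitely presented modules commute with localization, so $\lpt$ passes to the localizations of a noetherian ring. For fractional ideals $I,J$ one has $\Hom_R(I,J)=J:I$, and hence $\tr I=I(R:I)$.
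\end{rem}

The next criterion is in \cite[Section 6]{GIK}.

\begin{lem}\label{crit}
A fractional ideal $I$ is isomorphic to a trace ideal if and only if $R:I=x(I:I)$ for some unit $x$ of $Q$. In that case $(R:I):(R:I)=I:I$.
\end{lem}

\begin{proof}
We have $I\cong\tr I$ if and only if $I(R:I)=xI$ for a unit $x$ of $Q$. This equality gives $x^{-1}(R:I)\subseteq I:I$ and $x(I:I)I\subseteq R$, so that $R:I=x(I:I)$. The converse and the last assertion are clear.
\end{proof}

Much of the paper rests on testing the condition on modules $R+Ru$. For $u\in\m:\m$ over a local ring of depth one, this is done in the proof of \cite[Theorem 3.6]{KT}.

\begin{lem}\label{prime}
Let $R$ satisfy $\lpt$, and let $u\in\ol R$ be such that $\p=\{r\in R\mid ru\in R\}$ is a prime ideal. Then $\p$ is maximal, $B=R+Ru$ is a ring, and $\p=yB$ for a non-zerodivisor $y\in R$. Moreover $\p^2=y\p$ and $\ell(R/yR)=2$. In particular, $\p$ is the only prime ideal containing $y$.
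\end{lem}

\begin{proof}
Since $R:B=\p$, Lemma \ref{crit} gives $\p=yE$, where $E=B:B=\p:\p$. As $1\in B$, we have $E\subseteq B$. Let $a\in\p$. Multiplying an integral equation of degree $n$ for $u$ by $a^n$ shows that $(au)^n\in aR$, so $au\in\p$. Thus $u\in\p:\p$ and $B=E=\p:\p$.

For $s\in R\setminus\p$ the same argument applies to $su$, and gives $R+Rsu=\p:\p=B$. So $s$ acts surjectively on $B/R\cong R/\p$, and $\p$ is maximal. Finally, $\p^2=y^2B=y\p$ and $\ell(R/yR)=\ell(R/\p)+\ell(yB/yR)=2$.
\end{proof}

\section{Characterization in the noetherian case}

In this section $R$ is noetherian. We need two results of Kobayashi and Takahashi.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.4]{KT}}]\label{KT}
Let $R$ be local.
\begin{enumerate}[\rm(1)]
\item If $R$ has depth zero and its principal ideals are isomorphic to trace ideals, then $R$ is artinian Gorenstein.
\item If $R$ is artinian Gorenstein, or a $1$-dimensional hypersurface of multiplicity at most $2$, or factorial, then $R$ satisfies $\lp$.
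\end{enumerate}
\end{thm}

We first draw the consequences of $\lpt$.

\begin{prop}\label{nec}
If $R$ satisfies $\lpt$, then condition {\rm(3)} of Theorem \ref{A} holds.
\end{prop}

\begin{proof}
An invertible module is isomorphic to an ideal $L$ containing a non-zerodivisor $a$. It becomes free over the semilocalization of $R$ at the finite set $\Ass(R/aR)$, so some $b\in L$ generates $L_\p$ for all $\p$ in this set. Put $I=(a,b)$. An element of $R:I$ has the form $c/a$ with $c\in R$ and $cb\in aR$. Then $cL_\p\subseteq aR_\p$ for all $\p\in\Ass(R/aR)$, whence $cL\subseteq aR$. Thus $R:I=R:L$ is invertible. Lemma \ref{crit} now gives $I:I=R$ and $R:L\cong R$. Hence $\Pic R=0$.

For the rest we may assume that $(R,\m)$ is local, and by Theorem \ref{KT}(1) that $\m$ contains a non-zerodivisor $r$. Suppose $\ol R\ne R$. Lemma \ref{prime}, applied to an associated prime of $\ol R/R$, shows that $\m=(y,yu)$ for a non-zerodivisor $y$ with $\ell(R/yR)=2$. So $R$ is a $1$-dimensional hypersurface of multiplicity at most $2$.

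Suppose $\ol R=R$. A nilpotent element $a$ satisfies $a/r^i\in R$ for all $i$, so it is zero by Krull's intersection theorem. Thus $Q$ is a finite product of fields. Its idempotents lie in the local ring $R$, so $R$ is a domain. For nonzero $a,b\in R$ we have $(a,b):(a,b)=R$, and so $aR\cap bR=ab(R:(a,b))$ is principal by Lemma \ref{crit}. A noetherian domain with least common multiples is factorial.
\end{proof}

For the converse we have to glue local isomorphisms between $I$ and $\tr I$. The obstruction will lie in the Picard group of $R/\ann I$.

\begin{proof}[Proof of Theorem \ref{A}]
In view of Proposition \ref{nec}, only (3)$\implies$(1) remains. A maximal ideal of height zero splits off an artinian Gorenstein direct factor of $R$. Ideals, traces and Picard groups of a finite product are computed factor by factor, so we may assume that there is no such maximal ideal.

Let $\p$ be a nonmaximal prime ideal. By (3), either $R_\p$ is factorial, or it is the localization at a minimal prime of a $1$-dimensional ring of multiplicity at most $2$. In the second case $R_\p$ has length at most $2$, by the associativity formula for multiplicities. In both cases $\p$ contains only one minimal prime, and the dual of each ideal of $R_\p$ is cyclic. Note also that $R$ has no embedded primes.

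Let $I\ne0$ be an ideal, and put $A=R/\ann I$. We claim that $\Pic A=0$. The radical $\a$ of $\ann I$ is the intersection of the members of $\Ass I$, which are minimal primes of $R$. Let $\bb$ be the intersection of the other minimal primes, with $\bb=R$ if there are none. A prime containing $\a+\bb$ contains two minimal primes and so is maximal. Hence $R/(\a+\bb)$ is artinian. The Mayer--Vietoris sequence of a Milnor square \cite[Theorem I.3.10]{W} gives an exact sequence
$$
\Pic(R/(\a\cap\bb))\to\Pic(R/\a)\oplus\Pic(R/\bb)\to\Pic(R/(\a+\bb))=0.
$$
Factoring out a nilpotent ideal does not change the Picard group. So the left term is $\Pic R=0$, and $\Pic A\cong\Pic(R/\a)=0$.

Put $T=\tr I$ and $H=\Hom_R(I,R)=\Hom_R(I,T)$. The set $Z$ of primes $\p$ such that $H_\p$ is not cyclic is closed and consists of maximal ideals, so it is finite. For each maximal ideal $\m$, Theorem \ref{KT}(2) provides an isomorphism $\alpha_\m:I_\m\to T_\m$, which we regard as an element of $H_\m$. If $\p\subseteq\m$ and $\p\notin Z$, then composition with $\alpha_\m$ identifies $\End_{R_\p}(I_\p)$ with the cyclic module $H_\p$. By Nakayama's lemma the former is generated by the identity, so $\alpha_\m$ generates $H_\p$. Therefore $C_\m=H_\m/R_\m\alpha_\m$ has finite length, and it vanishes if $\m\notin Z$.

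Let $L$ be the kernel of $H\to\bigoplus_{\m\in Z}C_\m$. Then $L_\m=R_\m\alpha_\m\cong A_\m$ for every maximal ideal $\m$, so $L$ is an invertible $A$-module. By the claim it has a generator $\alpha$. Locally $\alpha$ is a unit multiple of $\alpha_\m$, and hence $\alpha:I\to T$ is an isomorphism.
\end{proof}

Different local types can occur in one domain, so the theorem does not reduce to the cases in \cite{KT} by taking products.

\begin{ex}
Let $k$ be a field, and let $R$ be the semilocalization of $k[t^2,t^3,x]$ at the primes $(t^2,t^3)$ and $(t^2-1,t^3-1,x)$. Its localizations at maximal ideals are a cusp and a regular local ring of dimension two, and $\Pic R=0$. So $R$ is a non-normal domain of dimension two satisfying $\lp$.
\end{ex}

\section{Characterization in the case of integral domains}

From now on $R$ is an arbitrary domain. Theorems \ref{B} and \ref{C} are trivial for fields, so we assume $R\ne Q$. For a fractional ideal $I$ put $I_v=R:(R:I)$. Every $R:I$ is divisorial, and so are nonzero multiples and finite intersections of divisorial ideals.

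The complete integral closure $\wt R$ is the union of the bounded overrings; it is a ring containing $\ol R$. We write $\ol R_\m$ and $\wt R_\m$ for the localizations of these rings at $R\setminus\m$. We call a maximal ideal $\m$ \emph{normal} if $\ol R_\m=R_\m$. Non-normal maximal ideals are exceptional.

\begin{lem}\label{over}
Let $R$ satisfy $\lp$.
\begin{enumerate}[\rm(1)]
\item A bounded overring $S$ is divisorial and satisfies $\lp$, and $I_v=S:(S:I)$ for each fractional ideal $I$ of $S$.
\item Let $I$ be a fractional ideal and $E=I:I$. Then $I_v=zE$ for some $z\in Q$, and $J=z^{-1}I$ is an ideal of $E$ with $E:J=E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{crit} we have $R:S=xS$. For a fractional ideal $I$ of $S$ we get $R:I=(R:S):I=x(S:I)$. Hence $S:I$ is a multiple of $I:I$, and $I_v=S:(S:I)$. In particular $S_v=S$.

(2) Write $R:I=xE$ and $R:E=x'E$. Then $I_v=x^{-1}x'E$. Thus $J_v=E$, and (1) gives $E:J=E$.
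\end{proof}

\begin{lem}\label{two}
Let $R$ satisfy $\lp$, let $u\in\wt R$, and put $X=R+Ru$. Then $X=z(X:X)$ for some $z\in Q$. If $u\in\ol R$, then $X$ is a ring.
\end{lem}

\begin{proof}
We may assume $u\ne0$. Put $E=X:X$ and write $X_v=zE$. The elements $a=1/z$ and $b=u/z$ generate the ideal $J=z^{-1}X$ of $E$. The equality $E:J=E$ means that $aE\cap bE=abE$, so $a$ is a non-zerodivisor on $E/bE$. The bounded overring $E[u]$ is divisorial and contains $X$, so it contains $z$. Write $1/a=\sum_{i=0}^ne_i(b/a)^i$ with $e_i\in E$ and $n\ge1$. Then $a^{n-1}(1-ae_0)\in bE$, whence $1-ae_0\in bE$. Thus $J=E$ and $X=zE$.

If $u\in\ol R$, then $z\in X$ is integral over $E$. Since $1/z\in E$, it is a unit of $E$, and $X=E$.
\end{proof}

Thus $R\subseteq\ol R$ is a quadratic extension, a feature familiar from the theory of stable domains \cite{O2}. The next lemma supplies the finiteness that replaces the noetherian hypothesis.

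\begin{lem}\label{length}
Let $R$ satisfy $\lp$.
\begin{enumerate}[\rm(1)]
\item Every finitely generated submodule of $\ol R/R$ has finite length.
\item Let $\m$ be a non-normal maximal ideal. Then $\m=yB$ for an overring $B$ with $B/R\cong R/\m$ and an element $y$ lying in no other prime ideal of $R$. Moreover, $\ell(E/yE)=2$ for every module-finite overring $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\in\ol R$. Put $X=R+Ru$, which is a ring, and $\cc=R:X$, so that $X/R\cong R/\cc$. Let $\p$ be a prime ideal containing $\cc$. Then $R'=R+\p X$ is a bounded overring with $X/R'\cong R/\p$. The ideal $\p'=\{r\in R'\mid ru\in R'\}$ contains $\p X$ and contracts to $\p$, so $R'/\p'=R/\p$. Lemma \ref{prime}, applied to $R'$, shows that $\p$ is maximal.

Since $R'\subsetneq X$ are both divisorial, there is $r\in(R:R')\setminus\cc$. Then $r\in R$, $ru\notin R$ and $\p ru\subseteq R$. So Lemma \ref{prime} applies to $ru$ and $\p$; in particular $\p$ has two generators. By Cohen's theorem $R/\cc$ is noetherian, and it has dimension zero. This proves (1).

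In (2), choose $u\in\ol R\setminus R_\m$ and take $\p=\m$ above. Lemma \ref{prime} gives $B$ and $y$, with $\ell(R/yR)=2$. As $E/R$ has finite length, the snake lemma yields $\ell(E/yE)=\ell(R/yR)$.
\end{proof}

\begin{lem}\label{fg}
Let $R$ satisfy $\lp$, and let $\m$ be exceptional. Then $I_\m=(I_v)_\m$ for every finitely generated fractional ideal $I$, and $\ol R_\m$ is a B\'ezout domain.
\end{lem}

\begin{proof}
Take $E,z,J$ as in Lemma \ref{over}(2). Here $E\subseteq\ol R$ and $J$ is finitely generated. It suffices to show $J_\m=E_\m$, for then also $I\ol R_\m=z\ol R_\m$.

Suppose that $\m$ is non-normal, and take $y$ as in Lemma \ref{length}. The ring $E/yE$ is integral over $R/yR$, so it has dimension zero. A proper finitely generated ideal of such a ring becomes nilpotent at a maximal ideal containing it, and so has nonzero annihilator. If $J+yE\ne E$, we therefore find $e\in E\setminus yE$ with $eJ\subseteq yE$, contrary to $E:J=E$. Hence $J+yE=E$. As $y$ is in the Jacobson radical of $E_\m$, we get $J_\m=E_\m$.

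Suppose that $\m$ is normal. Then $E_\m=R_\m$ and $R_\m:J_\m=R_\m$. For $w\in\wt R_\m$ the module $R_\m+R_\m w$ is principal by Lemma \ref{two}, so $w$ or $w^{-1}$ lies in $R_\m$. Fix $w\in\wt R_\m\setminus R_\m$ and finitely many nonzero generators of $J$. One of them, say $j$, satisfies $jw\notin R_\m$, and then $j^{-1}=w(jw)^{-1}\in\wt R_\m$. Every generator whose inverse lies in $\wt R_\m$ is comparable under divisibility with all elements of $R_\m$, and its divisors in $R_\m$ also have inverses in $\wt R_\m$. So one of these generators divides all generators. Thus $J_\m$ is principal, and $R_\m:J_\m=R_\m$ forces $J_\m=R_\m$.
\end{proof}

We are ready for the local case. For related computations of $v$-class groups of valuation rings, see \cite{AFZ}.

\begin{dfn}\label{complete}
A nonempty subset $U$ of a totally ordered abelian group is \emph{Cauchy} if for each $\gamma>0$ there is $\delta\in U$ such that $\delta-\gamma$ is a lower bound of $U$. The group is \emph{complete} if each Cauchy subset has an infimum. For instance, $\mathbb R$ and all groups with a least positive element are complete, while $\mathbb Q$ is not.
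\end{dfn}

\begin{proof}[Proof of Theorem \ref{B}]
We use Lemma \ref{crit} throughout. Under (a), each $R:I$ is principal and $I:I\subseteq(R:I):(R:I)=R$. Under (c), each $R:I$ is principal over $(R:I):(R:I)=I_v:I_v=I:I$. So both conditions imply $\lp$.

Next we show that a valuation ring $R$ satisfies $\lp$ if and only if it satisfies (b). A fractional ideal $I$, generated by elements with set of values $U$, has $I:I=R$ if and only if $U$ is Cauchy. Also $R:I$ is principal if and only if $U$ has an infimum. Hence completeness says exactly that the ideals with $I:I=R$ are isomorphic to trace ideals. The other rings $I:I$ are the $R_\p$ with $\p$ nonzero and nonmaximal, and for these $R:R_\p=\p=\p R_\p$. Thus $\lp$ forces $\p R_\p$ to be principal. Conversely, let $I:I=R_\p$ and $\p=xR_\p$. Then $xI\ne I$, and any $t\in I\setminus xI$ generates $I$ over $R_\p$. So $R:I=t^{-1}xR_\p$, as required.

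Now let $(R,\m)$ satisfy $\lp$. If $\wt R=R$, then (a) holds by Lemma \ref{over}(2). We show that (b) or (c) holds if $\wt R\ne R$. If $\m$ is normal, then $R$ is a valuation ring by Lemma \ref{fg}, and (b) holds.

Let $\m$ be non-normal, and take $y$ as in Lemma \ref{length}. It suffices to show that $\n_v\ne E$ for each maximal ideal $\n$ of each bounded overring $E$. Indeed, this forces $J=E$ in Lemma \ref{over}(2), which gives (c). If $y\notin\n$, then $(R+\n)/\n$ is not a field, so $R+\n$ is a bounded overring strictly contained in $E$. It is divisorial, and hence contains $\n_v$. Suppose $y\in\n$. By Lemmas \ref{over} and \ref{fg}, each nonzero finitely generated $R$-submodule $M$ of $E$ is isomorphic to a module-finite overring, so $\ell(M/yM)=2$. It follows that $\ell(E/yE)\le2$. Then $\n/yE$ has nonzero annihilator in $E/yE$, so $E:\n\ne E$ and $\n_v\ne E$.
\end{proof}

The difficulty in the global case is that duals of infinitely generated ideals need not commute with localization. We handle it with the notion of a splitting multiplicative set \cite{AAZ}, applied to $R\setminus\m$.

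\begin{dfn}
Let $\m$ be a maximal ideal. A nonzero element $p\in R$ is \emph{$\m$-pure} if $pR_\m\cap R=pR$, that is, if all elements of $R\setminus\m$ are non-zerodivisors on $R/pR$. We say that $\m$ \emph{splits} if every nonzero $r\in R$ can be written as $r=ps$, where $p$ is $\m$-pure and $s\in R\setminus\m$. Equivalently, $rR_\m\cap R$ is principal for all $r\in R$.
\end{dfn}

Products of $\m$-pure elements are $\m$-pure, and so is any nonzero element lying in no maximal ideal other than $\m$.

\begin{lem}\label{loc}
Let $\m$ be a maximal ideal that splits.
\begin{enumerate}[\rm(1)]
\item One has $(R:I)_\m=R_\m:I_\m$ for every fractional ideal $I$. In particular, if $R$ satisfies $\lp$, then so does $R_\m$.
\item Assume that $R$ satisfies $\lp$ or condition {\rm(iii)} of Theorem \ref{C}, and let $\n\ne\m$ be a maximal ideal. If $\n$ is exceptional, then it contains no $\m$-pure element. In any case $(\wt R_\m/R_\m)_\n=0$.
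\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q\in R_\m:I_\m$. Choose $0\ne r\in R$ with $rqI\subseteq R$, and write $r=ps$ as above. Then $rqI\subseteq pR_\m\cap R=pR$, so $sq\in R:I$. This proves the equality, which gives $(\tr I)_\m=\tr(I_\m)$.

(2) Let $\n$ be exceptional, and suppose that $p\in\n$ is $\m$-pure. Choose $t\in\n\setminus\m$ and put $I=(p,t)$. Then $pR\cap tR=ptR$, so $R:I=R$ and $R_\n:I_\n=R_\n$, although $I_\n\ne R_\n$. Under $\lp$ this contradicts Lemma \ref{fg}. Under (iii) it contradicts the fact that nonzero finitely generated ideals of a ring of type (b) or (c) are divisorial.

Given $u\in\wt R$, we need $t\in R\setminus\n$ with $tu\in R_\m$. If $\n$ is not exceptional, then $u\in R_\n$ and this is clear. Otherwise take for $t$ the $\m$-pure factor of a denominator of $u$.
\end{proof}

Our next aim is to show that $\lp$ forces all exceptional maximal ideals to split.

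\begin{lem}\label{split}
Let $R$ satisfy $\lp$. A maximal ideal $\m$ splits in each of the following cases.
\begin{enumerate}[\rm(1)]
\item For each nonzero $r\in R$, the ideal $rR_\m$ contains an $\m$-pure element of $R$.
\item The ring $\ol R_\m$ is a valuation ring, and $\m$ contains an $\m$-pure element.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p$ be an $\m$-pure element of $I=rR_\m\cap R$, and write $sp=rt$ with $t\in R$ and $s\in R\setminus\m$. Then $(s/r)I=(t/p)I\subseteq R_\m\cap p^{-1}R=R$. Hence $I=R\cap(r/s)R$ is divisorial. Also $I:I\subseteq R_\m\cap p^{-1}R=R$. So $I$ is principal by Lemma \ref{over}(2).

(2) Let $T=\bigcup p^{-1}R$, where $p$ runs over the $\m$-pure elements. This is a ring with $T\ne R$ and $T\cap R_\m=R$, and $R:T=\bigcap pR$. Suppose $R:T\ne0$. Then $R:T=xT$ by Lemma \ref{crit}. Every $\m$-pure element divides $x$, so $xR_\m\cap R\subseteq\bigcap pR=xT$. Therefore $xR_\m\cap R\subseteq x(T\cap R_\m)=xR$. This says that $x$ is itself $\m$-pure, whence $T=xT\subseteq R$, a contradiction. Thus $\bigcap pR=0$.

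Given $0\ne r\in R$, choose an $\m$-pure element $p$ with $r^2\notin pR$. By Lemma \ref{two}, each element of $\ol R_\m$ satisfies a monic quadratic equation over $R_\m$. If $r/p\in\ol R_\m$, this gives $r^2\in pR_\m\cap R=pR$, which is false. So $p/r\in\ol R_\m$, and in the same way $p^2\in rR_\m$. Now apply (1).
\end{proof}

The finiteness arguments below build a locally principal module from an infinite family of maximal ideals. This idea is known from work on finite character; compare \cite{Ba}.

\begin{prop}\label{nonnormal}
Let $R$ satisfy $\lp$.
\begin{enumerate}[\rm(1)]
\item Every non-normal maximal ideal splits.
\item A nonzero element of $R$ lies in only finitely many non-normal maximal ideals.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\m$ be non-normal, and write $\m=yB$ as in Lemma \ref{length}.

(1) Put $R'=\ol R\cap R[1/y]$. Lemma \ref{length}(1) shows that $R'_\m=\ol R_\m$. By Lemma \ref{length}(2), a module-finite overring has at most two maximal ideals containing $y$, and hence the same is true of $R'$. Choose a module-finite overring $E\subseteq R'$ in which these maximal ideals of $R'$ have distinct contractions. Then $E$ satisfies $\lp$, and $y^kE\subseteq R$ for some $k$. In particular $E\cap R_\m=R$.

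Let $\n$ be a maximal ideal of $E$ over $\m$. The integral closure of $E_\n$ is local and is a localization of $\ol R_\m$, so it is a valuation ring by Lemma \ref{fg}. Moreover, some nonzero element of $\n$ lies in no other maximal ideal of $E$. If $\n$ is non-normal, this is Lemma \ref{length}(2) for $E$. If $\n$ is normal, then $E_\n$ is a valuation ring, and $\n$ is finitely generated because $\ell(E/yE)=2$; so $\n$ is invertible, and hence principal by Lemma \ref{over}(2). Lemma \ref{split}(2) now shows that $\n$ splits in $E$.

Let $0\ne r\in R$. For each $\n$ over $\m$ choose an $\n$-pure element $p_\n\in E\cap rE_\n$, and put $p=y^k\prod_\n p_\n\in R$. Since $E_\m=\bigcap_\n E_\n$, we have $p\in y^krE_\m\subseteq rR_\m$. The elements of $R\setminus\m$ are non-zerodivisors on $E/yE$ and on each $E/p_\n E$, hence on $E/pE$. Therefore $pR_\m\cap R\subseteq pE\cap pR_\m=pR$. So $\m$ splits by Lemma \ref{split}(1).

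(2) We first find $u\in B\setminus R$ with $y\in uB_\m$. The algebra $B/\m$ has dimension two over $R/\m$. If it is local, then for any $u\in B\setminus R$ one of $u$ and $u+1$ is a unit of $B_\m$. Otherwise $B/\m\cong R/\m\times R/\m$. Let $u$ lift $(1,0)$, and let $\n$ be the maximal ideal of $B$ containing $\m$ and $u$. Then $\n B_\n=yB_\n$ is generated by $u$ or by $u+y$, and both are units at the other maximal ideal over $\m$. So in all cases a suitable $u$ exists. It satisfies $u\notin R_\m$ and $\m^2=y\m\subseteq uR_\m$.

Suppose that $r\ne0$ lies in distinct non-normal maximal ideals $\m_1,\m_2,\dots$, and choose $B_i$ and $u_i$ as above. The module $S=\sum_iB_i$ is a ring, as one checks locally, and $rS\subseteq R$. By (1) we can write $r^2=p_is_i$, where $p_i$ is $\m_i$-pure and $s_i\notin\m_i$. Put $X=\sum_iRs_iu_i\subseteq S$. For $i\ne j$ we have $u_i\in R_{\m_j}$, and $p_i\notin\m_j$ by Lemma \ref{loc}(2), so that $s_i\in r^2R_{\m_j}\subseteq u_jR_{\m_j}$. Hence $X_{\m_j}=u_jR_{\m_j}$, and $X:X\subseteq R_{\m_j}$ for all $j$.

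By Lemma \ref{over} we have $X_v=z(X:X)$ with $z\in S$. For large $j$ the element $z$ lies in $R_{\m_j}$. Then $X\subseteq R_{\m_j}$, which contradicts $u_j\notin R_{\m_j}$.
\end{proof}

\begin{prop}\label{finite}
Let $R$ satisfy $\lp$, and let $S$ be a bounded overring. There are only finitely many maximal ideals $\m$ with $S_\m\ne R_\m$, and all of them split.
\end{prop}

\begin{proof}
These ideals all contain $R:S\ne0$. By Proposition \ref{nonnormal} it is enough to consider the set $Y$ of the normal ones. Let $D$ be the set of nonzero $a\in R$ such that $1/a\in S$ and $a$ lies in no non-normal maximal ideal. Every maximal ideal that meets $D$ belongs to $Y$.

We claim that for $\m\in Y$ and $b\in\m$, some element of $D\cap\m$ divides $b$. First let $w\in S$ lie in $R_\n$ for all non-normal $\n$, and put $X=R+Rw$. Then $X:X\subseteq X\cap\ol R=R$, as one checks locally, so $X$ is principal by Lemma \ref{two}. Since $1\in X$, we get $X=a^{-1}R$ with $a\in D$. Now take $u\in S\setminus R_\m$. By Proposition \ref{nonnormal}, only finitely many non-normal $\n$ satisfy $u\notin R_\n$, and they split. By Lemma \ref{loc}(2) there is $t\in R\setminus\m$ with $tu\in R_\n$ for all of them. Taking $w=tu$, we obtain an element $a\in D\cap\m$. Taking next $w=b/a$, we see that $(a,b)$ is principal. Its generator lies in $D\cap\m$, and the claim follows.

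Suppose that $Y$ is infinite. We construct pairwise comaximal elements $b_1,b_2,\dots$ with $b_i\in\m_i$ for some $\m_i\in Y$, such that each product $b=b_1\cdots b_k$ lies outside infinitely many members of $Y$. Given $b$ (initially $b=1$), take two members $\m\ne\n$ of $Y$ not containing it. Choose $e\in\m$ with $e\equiv1$ modulo $b\n$, and then $f\in\n$ with $f\equiv1$ modulo $be$. No maximal ideal contains both $e$ and $f$, so one of them can serve as $b_{k+1}$.

Choose $d_i\in D\cap\m_i$ dividing $b_i$. Then $X=\sum_iRd_i^{-1}\subseteq S$ is locally principal, so $X:X=R$ and $X_v=zR$ for some $z$. The bounded overring $R[d_1^{-1},d_2^{-1},\dots]$ is divisorial and so contains $z$. Hence $z\in R[d_1^{-1},\dots,d_k^{-1}]\subseteq R_{\m_{k+1}}$ for some $k$. This gives $d_{k+1}^{-1}\in R_{\m_{k+1}}$, a contradiction. Thus $Y$ is finite.

Let $\m\in Y$, and choose $b\in\m$ outside the other members of $Y$. A divisor of $b$ in $D\cap\m$ lies in no maximal ideal but $\m$, so it is $\m$-pure. Since $R_\m$ is a valuation ring by Lemma \ref{fg}, the ideal $\m$ splits by Lemma \ref{split}(2).
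\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $R$ satisfy $\lp$. Lemma \ref{over}(2) gives (i). Proposition \ref{finite} gives (ii), and shows that each exceptional $\m$ splits. Then $R_\m$ satisfies $\lp$ by Lemma \ref{loc}(1), and it is not completely integrally closed. By the proof of Theorem \ref{B} it is of type (b) or (c). So (iii) holds.

Conversely, assume (i)--(iii). Let $I$ be a nonzero ideal, and put $H=R:I$ and $S=H:H=R:IH$. The set $Z$ of maximal ideals $\m$ with $S_\m\ne R_\m$ is finite and consists of exceptional ideals. For $\m\in Z$, Lemma \ref{loc}(1) gives $H_\m=R_\m:I_\m$ and $S_\m=R_\m:I_\m H_\m=H_\m:H_\m$. As $R_\m$ satisfies $\lp$ by Theorem \ref{B}, Lemma \ref{crit} yields
$$
S_\m=I_\m:I_\m,\qquad H_\m=\alpha_\m S_\m\quad\text{for some }\alpha_\m\in H.
$$
So $SI\subseteq I$ holds at every maximal ideal. Since $I:I\subseteq H:H$ always holds, we get $S=I:I$.

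Put $L=H\cap\bigcap_{\m\in Z}\alpha_\m R_\m$, the kernel of $H\to\bigoplus_{\m\in Z}H_\m/\alpha_\m R_\m$. By Lemma \ref{loc}(2), the module $H_\m/\alpha_\m R_\m\cong S_\m/R_\m$ vanishes at all maximal ideals other than $\m$. Hence $L_\m=\alpha_\m R_\m$ for $\m\in Z$, and $L_\n=H_\n$ for $\n\notin Z$. It follows that $LS=H$, and then that $L:L\subseteq S\cap\bigcap_{\m\in Z}R_\m=R$. For $0\ne r\in I$ we have
$$
rL=rH\cap\bigcap_{\m\in Z}(r\alpha_\m R_\m\cap R),
$$
which is divisorial by (iii). So $L=\alpha R$ for some $\alpha$ by (i). Thus $R:I=\alpha(I:I)$, and Lemma \ref{crit} finishes the proof.
\end{proof}

We close by showing that Theorem \ref{A} does not extend to non-noetherian domains. We use the Krull--Kaplansky--Jaffard--Ohm theorem, by which every lattice-ordered abelian group is the group of divisibility of a B\'ezout domain \cite[Chapter III]{FS}.

\begin{ex}\label{ex2}
(1) A valuation ring with value group $\mathbb Q$ satisfies $\lpt$, as its finitely generated ideals are principal. It does not satisfy $\lp$, because $\mathbb Q$ is not complete.

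(2) Let $R$ be a B\'ezout domain whose group of divisibility consists of the eventually constant sequences of integers. Each $R_\m$ is a discrete valuation ring, and $\Pic R=0$. Let $e_i$ denote the $i$th unit sequence. The family $(-e_{2i})_i$ is bounded below but has no infimum, so $R$ has a nonprincipal divisorial ideal. As $\wt R=R$, condition (i) fails, and $R$ does not satisfy $\lp$.

(3) Let $R$ be a B\'ezout domain with group of divisibility $\Z^{\mathbb N}$. Every divisorial ideal is principal, so $R$ satisfies $\lp$. A nonprincipal ultrafilter on $\mathbb N$ defines a localization $V$ of $R$ which is a valuation ring, with value group an ultrapower $\Gamma$ of $\Z$. The group $\Gamma/\Z$ is nonzero and divisible. So the convex subgroup $\Z$ defines a nonmaximal prime $\p$ for which $\p V_\p$ is not principal, and $V$ does not satisfy $\lp$.
\end{ex}

\end{document}
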